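\documentclass[11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\numberwithin{equation}{section}

\title{A Short Proof of the One Dimensional Free Brascamp--Lieb Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two refinements of the one dimensional free Poincar\'e inequality due to Houdr\'e and Popescu. Their free Brascamp--Lieb inequality turns out to be an average of Cauchy--Schwarz inequalities on intervals.
\end{abstract}

\maketitle

\section{Introduction}

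Poincar\'e's inequality bounds the variance of a function by the mean square of its derivative. For the Gaussian measure, Houdr\'e and Kagan \cite{HK} showed that this bound is the first term of an alternating expansion of the variance. For a probability measure $\mu(dx)=e^{-V(x)}dx$ with $V''>0$, Brascamp and Lieb \cite{BL} proved the weighted bound $\Var_\mu(\phi)\le\int\phi'^2/V''\,d\mu$.

In the free Poincar\'e inequality of Ledoux and Popescu \cite{LP1,LP2}, $\mu$ becomes the equilibrium measure $\mu_V$ of the potential $V$, normalized to have support $[-2,2]$. The variance becomes the limiting variance of a linear statistic of random matrices \cite{J}, namely $\iint(\partial\phi)^2d\omega$, where
\[
\partial\phi(x,y)=\frac{\phi(x)-\phi(y)}{x-y},\qquad
\omega(dx,dy)=\frac{(4-xy)\,dx\,dy}{4\pi^2\sqrt{(4-x^2)(4-y^2)}}\quad\text{on }(-2,2)^2 .
\]
Houdr\'e and Popescu \cite{HP} carried both refinements over to this setting. For the semicircular law $\alpha$, they proved an expansion with an exact remainder \cite[Theorem 8]{HP}, which implies
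\begin{equation}\label{e:HK}
\sum_{l=1}^{2k}\frac{(-1)^{l-1}}{l}\|\partial^{(l-1)}\phi'\|^2_{\alpha^{\otimes l}}
\le\iint(\partial\phi)^2d\omega\le
\sum_{l=1}^{2k-1}\frac{(-1)^{l-1}}{l}\|\partial^{(l-1)}\phi'\|^2_{\alpha^{\otimes l}} .
\end{equation}
Their main result \cite[Theorem 11]{HP} concerns a convex $V$ of class $C^4$. It expresses the variance as $\langle\cK_V^{-1}\phi',\phi'\rangle_{\mu_V}$ for an integro-differential operator $\cK_V$, and it gives the sharp free Brascamp--Lieb inequality
\begin{equation}\label{e:BL}
\iint(\partial\phi)^2\,d\omega\le\int\frac{\phi'^2}{V''}\,d\mu_V .
\end{equation}
Their proof follows Helffer's method \cite{He}. A self-adjoint extension of $\cK_V$ is built from a Dirichlet form and shown to be bounded away from zero. It is then factored through the logarithmic potential and inverted factor by factor, and its inverse is compared with $1/V''$. We know of no other proof of \eqref{e:BL}. The free Brascamp--Lieb inequalities of Diez \cite{D1,D2} refine a different free Poincar\'e inequality, whose left-hand side is the ordinary variance.

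Our purpose is to prove both theorems in full by elementary means. Write $\overline f(x,y)$ for the mean value of $f$ between $x$ and $y$, so that $\partial\phi=\overline{\phi'}$. The main observation is that $\mu_V$ is a mixture of uniform laws on intervals, with mixing measure $\overline{V''}\,d\omega$:
\begin{equation}\label{e:mix}
\int f\,d\mu_V=\iint\overline f\;\overline{V''}\,d\omega .
\end{equation}
Given this, \eqref{e:BL} is the integral of the Cauchy--Schwarz inequality $(\overline{\phi'})^2\le\overline{\phi'^2/V''}\cdot\overline{V''}$. This argument does not involve $\cK_V$, needs only two derivatives of $V$, and identifies all the cases of equality. The formula involving $\cK_V^{-1}$ is obtained separately from the Leibniz rule, with no principal values, Dirichlet forms or coercivity estimate. The expansion behind \eqref{e:HK} reduces to Pascal's rule, which replaces the commutation relations and the induction of \cite{HP}. Apart from textbook analysis, the only result taken for granted is the variational characterization of $\mu_V$.

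Several ingredients are borrowed. Bounding a classical variance by the Cauchy--Schwarz inequality on intervals is an idea of Chen and Cacoullos, see \cite{C}. Closer still is \cite[Section 3]{CCL}, where increments of a function are compared with those of $V'$ in the two point formula for a classical covariance. The operator of Section~\ref{s:op} comes from \cite{LP2}. The density of $\mu_V$ is classical \cite[Theorem 11.2.4]{PS}, and the explicit inverse of $\cK_V$ is a form of Tricomi's formula for the master operator of $\beta$-ensembles, whose relation to the variance appears in \cite{BLS,LLW}. We prove what we need of these facts.

Section~\ref{s:pre} fixes the notation and the hypotheses. Section~\ref{s:op} expresses both the variance and $\mu_V$ through one averaging operator. The expansion is proved in Section~\ref{s:HK} and the Brascamp--Lieb theorem in Section~\ref{s:BL}, and these two sections are independent of each other. Section~\ref{s:fin} comments on the hypotheses.

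\section{Preliminaries}\label{s:pre}

\subsection{Divided differences}

Functions are real valued, and $C^k$ stands for $C^k([-2,2])$, in which polynomials are dense. Put
\[
\overline f(x,y)=\int_0^1f(tx+(1-t)y)\,dt .
\]
Let $\partial^{(0)}f=f$, and let $\partial^{(j)}f$ be obtained by applying $\partial$ to one of the variables of $\partial^{(j-1)}f$. This is the usual divided difference, and on polynomials it is the iterated non-commutative derivative used in \cite{HP}. For $f\in C^j$, the Hermite--Genocchi formula says that $j!\,\partial^{(j)}f(x_0,\dots,x_j)$ is the mean of $f^{(j)}(\sum t_ix_i)$ over the simplex $\{t_i\ge0,\ \sum t_i=1\}$. Hence $\partial^{(j)}f$ is symmetric and continuous, is bounded by $\|f^{(j)}\|_\infty/j!$, and equals $f^{(j)}/j!$ on the diagonal.

\subsection{Chebyshev polynomials}

In the variable $x=2\cos\theta$, $0<\theta<\pi$, the arcsine and semicircular laws are
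\[
\beta(dx)=\frac{dx}{\pi\sqrt{4-x^2}}=\frac{d\theta}{\pi},\qquad
\alpha(dx)=\frac{\sqrt{4-x^2}}{2\pi}\,dx=2\sin^2\theta\,\frac{d\theta}{\pi}.
\]
We write $\langle\cdot,\cdot\rangle_\mu$ and $\|\cdot\|_\mu$ for the inner product and norm of $L^2(\mu)$, and omit the subscript when $\mu=\beta$. The polynomials
\[
\phi_n(x)=\cos n\theta,\qquad\psi_n(x)=\frac{\sin(n+1)\theta}{\sin\theta},\qquad n\ge0,
\]
form an orthogonal basis of $L^2(\beta)$ and an orthonormal basis of $L^2(\alpha)$, respectively. Set $\psi_{-1}=0$. Both families satisfy $p_{n+1}+p_{n-1}=xp_n$, and for $n\ge1$,
\begin{equation}\label{e:trig}
2\phi_n'=n\psi_{n-1},\qquad 2\phi_n=\psi_n-\psi_{n-2},\qquad\psi_{n-1}\,d\alpha=(\phi_{n-1}-\phi_{n+1})\,d\beta .
\end{equation}
An integration by parts in $\theta$ gives
\begin{equation}\label{e:ibp}
\langle f',\psi_{n-1}\rangle_\alpha=n\langle f,\phi_n\rangle,\qquad f\in C^1 .
\end{equation}

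The counting number operators are the self-adjoint operators given by $\cN\phi_n=n\phi_n$ on $L^2(\beta)$ and $\cM\psi_n=n\psi_n$ on $L^2(\alpha)$. Likewise, $\cM^{(k)}$ acts on $L^2(\alpha^{\otimes k})$ by multiplying $\psi_{a_1}\otimes\dots\otimes\psi_{a_k}$ by $a_1+\dots+a_k$. In particular, $\langle\cN\phi,\phi\rangle=2\sum_nn\langle\phi,\phi_n\rangle^2$.

\subsection{Logarithmic potentials}

Let $V:\R\to(-\infty,\infty]$ be lower semicontinuous, with $V(x)-2\log|x|\to\infty$ as $|x|\to\infty$. Its equilibrium measure $\mu_V$ is the probability measure minimizing $\int V\,d\mu-\iint\log|x-y|\,\mu(dx)\mu(dy)$. We assume throughout that
\begin{equation}\label{e:hyp}
\operatorname{supp}\mu_V=[-2,2],\quad V\text{ is $C^2$ on $[-2,2]$ and Lipschitz on a neighborhood of it.}
\end{equation}
The Lipschitz condition is automatic if $V$ is smooth, or finite and convex, so it holds in the setting of \cite{HP}. By \cite[Theorem I.1.3]{ST}, there is a constant $C$ such that
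\begin{equation}\label{e:EL}
V(x)\ge2\int\log|x-y|\,\mu_V(dy)+C\quad\text{on }\R,\qquad\text{with equality on }[-2,2],
\end{equation}
outside a set of zero capacity, and hence Lebesgue almost everywhere.

We shall integrate \eqref{e:EL} using Haagerup's expansion of the logarithm (see \cite[Lemma 1]{LP2}). Write a real number $y$ as $z+1/z$, with $z$ complex and $0<|z|\le1$. Then $z(y-2\cos\theta)=(1-ze^{i\theta})(1-ze^{-i\theta})$, so that, in $L^2(d\theta)$,
\[
\log|2\cos\theta-y|=-\log|z|-2\sum_{n\ge1}\frac{\operatorname{Re}z^n}{n}\cos n\theta .
\]
If $|y|\le2$, then $|z|=1$ and $\operatorname{Re}z^n=\phi_n(y)$. Therefore
\begin{align}
\int\log|x-y|\,\beta(dx)&\ge0&&\text{for $y\in\R$, with equality for }|y|\le2,\label{e:log0}\\
\int\log|x-y|\,\phi_n(x)\,\beta(dx)&=-\phi_n(y)/n&&\text{for }|y|\le2,\ n\ge1.\label{e:logn}
\end{align}
The expansion also bounds $\log|\cdot-y|$ in $L^2(\beta)$, locally uniformly in $y$, which justifies the uses of Fubini's theorem below.

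\section{The main operator}\label{s:op}

For a continuous function $f$, let
\[
(\cR f)(x)=\int\overline f(x,y)\,\beta(dy),\qquad\text{so that}\qquad(\cR\phi')(x)=\int\partial\phi(x,y)\,\beta(dy).
\]
The operator $\cR$ contracts the uniform norm and maps each $C^k$ into itself. The map $\phi\mapsto\cR\phi'$ is the operator $\mathcal U$ of \cite[Lemma 2]{LP2}. The next statement combines that lemma with \cite[Theorem 3]{HP}, and we prove it directly.

\begin{proposition}\label{p:R}
On continuous functions, $\cR=(\cM+I)^{-1}$. For $\phi,\psi\in C^1$,
\begin{equation}\label{e:cov}
\iint\partial\phi\,\partial\psi\,d\omega=\langle\cR\phi',\psi'\rangle_\alpha=\tfrac12\langle\cN\phi,\psi\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Let $p_n=2\cR\phi_n'$, so that $p_0=0$ and $p_1=1$. For $n\ge1$, integrating $\partial(x\phi_n)(x,y)=x\,\partial\phi_n(x,y)+\phi_n(y)$ against $\beta(dy)$ gives $p_{n+1}+p_{n-1}=xp_n$. Thus
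\begin{equation}\label{e:R}
2\cR\phi_n'=\psi_{n-1},\qquad n\ge0 .
\end{equation}
By \eqref{e:trig}, $\cR\psi_{n-1}=\psi_{n-1}/n$ for $n\ge1$, and the first claim follows by uniform approximation.

By polarization, we may take $\psi=\phi$ in \eqref{e:cov}. Its second equality is Parseval's identity together with \eqref{e:ibp}. For the first, fix $y\in(-2,2)$ and compute, for $x\ne y,\pm2$,
\[
\frac{d}{dx}\left[\sqrt{4-x^2}\,\frac{(\phi(x)-\phi(y))^2}{x-y}\right]
=2\sqrt{4-x^2}\,\phi'(x)\,\partial\phi(x,y)-\frac{4-xy}{\sqrt{4-x^2}}\,\partial\phi(x,y)^2 .
\]
The bracket is continuous at $x=y$ and vanishes at $x=\pm2$, so the right-hand side has integral zero in $x$. Integrating it against $dx\,\beta(dy)/(4\pi)$ gives $0=\langle\phi',\cR\phi'\rangle_\alpha-\iint(\partial\phi)^2d\omega$.
\end{proof}

All we need to know about the equilibrium measure follows from one linear identity.

\begin{proposition}\label{p:mu}
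For every $g\in C^1$,
\begin{equation}\label{e:lin}
\int V'g\,d\beta=2\iint\partial g(z,y)\,\beta(dz)\,\mu_V(dy).
\end{equation}
Consequently, $d\mu_V=u\,d\alpha$ with $u=\cR V''$. If $V''\ge0$ on $[-2,2]$, then $u>0$ on $[-2,2]$.
\end{proposition}

\begin{proof}
It suffices to take $g=\phi_n$. By \eqref{e:R}, we must show that
\[
d_n:=\langle V',\phi_n\rangle-\int\psi_{n-1}\,d\mu_V
\]
vanishes for all $n\ge0$. For $n\ge1$, by \eqref{e:trig}, \eqref{e:ibp}, the equality in \eqref{e:EL} and \eqref{e:logn},
\[
\langle V',\phi_{n-1}-\phi_{n+1}\rangle=n\langle V,\phi_n\rangle=-2\int\phi_n\,d\mu_V=\int(\psi_{n-2}-\psi_n)\,d\mu_V ,
\]
that is, $d_{n-1}=d_{n+1}$. Next, by \eqref{e:EL} and \eqref{e:log0}, the Mhaskar--Saff functional (compare \cite[Section IV.1]{ST})
\[
\int V(b+cx)\,\beta(dx)-2\log c,\qquad b\in\R,\ c>0,
\]
is at least $C$, and equals $C$ at $(b,c)=(0,1)$. By \eqref{e:hyp} and dominated convergence, its partial derivatives at that point are $d_0$ and $2d_1$. Both must vanish, and \eqref{e:lin} follows.

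For $n\ge1$ we now have, by \eqref{e:ibp},
\[
\int\psi_{n-1}\,d\mu_V=\langle V',\phi_n\rangle=\frac1n\langle V'',\psi_{n-1}\rangle_\alpha=\langle u,\psi_{n-1}\rangle_\alpha ,
\]
so $d\mu_V=u\,d\alpha$. In particular, $V'$ is not constant. If it is nondecreasing, then $u(x)=\int\partial V'(x,y)\,\beta(dy)>0$ for every $x\in[-2,2]$.
\end{proof}

\section{First Refinement}\label{s:HK}

\begin{theorem}[{\cite[Theorem 8]{HP}}]\label{t:HK}
For $k\ge1$ and $\phi\in C^k$,
\begin{equation}\label{e:exp}
\begin{split}
\frac12\langle\cN\phi,\phi\rangle
={}&\sum_{l=1}^k\frac{(-1)^{l-1}}{l}\|\partial^{(l-1)}\phi'\|^2_{\alpha^{\otimes l}}\\
&+\frac{(-1)^k}{k}\big\langle\cM^{(k)}(\cM^{(k)}+kI)^{-1}\partial^{(k-1)}\phi',\partial^{(k-1)}\phi'\big\rangle_{\alpha^{\otimes k}} .
\end{split}
\end{equation}
The last term vanishes if and only if $\phi$ is a polynomial of degree at most $k$.
\end{theorem}

\begin{proof}
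The generating function $\Psi(x)=\sum_nr^n\psi_n(x)=(1-rx+r^2)^{-1}$ satisfies $\partial\Psi=r\,\Psi\otimes\Psi$, hence $\partial^{(j)}\Psi=r^j\,\Psi^{\otimes(j+1)}$. Comparing coefficients gives the formula, also used in \cite{HP},
\[
\partial^{(j)}\psi_n=\sum_{a_0+\dots+a_j=n-j}\psi_{a_0}\otimes\dots\otimes\psi_{a_j}.
\]
The sum has $\binom nj$ orthonormal terms, and $\cM^{(j+1)}$ multiplies each of them by $n-j$. Different values of $n$ give orthogonal sums.

Together with Proposition~\ref{p:R}, this shows that every term of \eqref{e:exp} is a quadratic form in $\phi'$ which is diagonal in the basis $(\psi_n)$. These forms are continuous on $C^{k-1}$, because $\cM^{(k)}(\cM^{(k)}+kI)^{-1}$ is bounded. We may therefore take $\phi'=\psi_n$, and \eqref{e:exp} becomes
\[
\frac1{n+1}=\sum_{l=1}^k\frac{(-1)^{l-1}}{l}\binom n{l-1}+\frac{(-1)^k}{k}\,\frac{n-k+1}{n+1}\binom n{k-1}.
\]
After multiplication by $n+1$, this reads $\sum_{l=0}^k(-1)^l\binom{n+1}l=(-1)^k\binom nk$, which holds because the sum telescopes by Pascal's rule.

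The operator $\cM^{(k)}(\cM^{(k)}+kI)^{-1}$ is non-negative and its kernel consists of the constants. So the last term of \eqref{e:exp} vanishes exactly when $\partial^{(k-1)}\phi'$ is constant, that is, when $\phi^{(k)}$ is constant.
\end{proof}

Since the remainder has the sign of $(-1)^k$, the bounds \eqref{e:HK} follow. They show in turn that the infinite alternating series equals the variance whenever it converges.

\section{The Free Brascamp--Lieb Inequality}\label{s:BL}

As in \cite{HP}, define, for $h\in C^2$,
\begin{equation}\label{e:K}
(\cK_Vh)(x)=\frac d{dx}\left[V'(x)h(x)-2\int\partial h(x,y)\,\mu_V(dy)\right].
\end{equation}
At a zero of $V''$, we read $\phi'^2/V''$ as $0$ if $\phi'$ vanishes there, and as $+\infty$ otherwise. The following statement contains \cite[Theorem 11]{HP}.

\begin{theorem}\label{t:BL}
Assume \eqref{e:hyp} and $V''\ge0$ on $[-2,2]$, and let $\phi\in C^1$.
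\begin{enumerate}
\item We have
\[
\iint(\partial\phi)^2\,d\omega\le\int\frac{\phi'^2}{V''}\,d\mu_V,
\]
with equality if and only if $\phi=c_1V'+c_2$ for some constants $c_1,c_2$.
\item If $V\in C^4$, then $\cK_V$ is essentially self-adjoint on $L^2(\mu_V)$, its closure has a bounded non-negative inverse $\cK_V^{-1}$, and
\begin{equation}\label{e:HS}
\langle\cN\phi,\phi\rangle=2\langle\cK_V^{-1}\phi',\phi'\rangle_{\mu_V}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $f$ be continuous. Applying \eqref{e:cov} to $V'$ and a primitive of $f$, and then Proposition~\ref{p:mu}, we get
\[
\iint\overline f\;\overline{V''}\,d\omega=\langle\cR V'',f\rangle_\alpha=\int f\,d\mu_V ,
\]
which is \eqref{e:mix}. Both sides are integrals of $f$ against finite positive measures, so the identity extends to every Borel function $f\ge0$.

Take $f=\phi'^2/V''$. We may assume $\int f\,d\mu_V<\infty$. Since $u>0$, the function $f$ is then locally integrable on $(-2,2)$, and $|\phi'|=\sqrt{fV''}$ almost everywhere. By the Cauchy--Schwarz inequality on each interval,
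\[
\iint(\partial\phi)^2\,d\omega=\iint\big(\overline{\phi'}\big)^2d\omega\le\iint\overline f\;\overline{V''}\,d\omega=\int\frac{\phi'^2}{V''}\,d\mu_V .
\]

If $\phi'=c_1V''$, this is an equality. Conversely, equality forces $\phi'$ and $V''$ to be linearly dependent on $[x,y]$ for almost every $x<y$. Take such intervals increasing to $(-2,2)$. Since $V''$ does not vanish identically, $\phi'=c_1V''$ with a single constant $c_1$.

\smallskip
(2) Let $h\in C^2$, fix $x$, and put $g=\partial h(x,\cdot)\in C^1$. By the Leibniz rule and the symmetry of $\partial^{(2)}h$, the divided difference at $(x,z)$ of the bracket in \eqref{e:K} is
\[
h(x)\,\partial V'(x,z)+V'(z)g(z)-2\int\partial g(z,y)\,\mu_V(dy).
\]
Integrate against $\beta(dz)$. The last two terms cancel by \eqref{e:lin}, and we are left with
\begin{equation}\label{e:RK}
\cR\,\cK_Vh=uh .
\end{equation}

As $u$ is continuous and positive, the norms of $L^2(\alpha)$ and $L^2(\mu_V)$ are equivalent. Hence $G=u^{-1}(\cM+I)^{-1}$ is a bounded injective operator on $L^2(\mu_V)$. It is self-adjoint and non-negative, since
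\begin{equation}\label{e:G}
\langle Gf_1,f_2\rangle_{\mu_V}=\langle(\cM+I)^{-1}f_1,f_2\rangle_\alpha .
\end{equation}
By \eqref{e:RK}, the graph of $\cK_V$ is $\{(Gf,f):f\in\cK_V(C^2)\}$. If $V\in C^4$, then $u\in C^2$, and \eqref{e:RK} gives $\cK_V(\psi_n/u)=(n+1)\psi_n$, so $\cK_V(C^2)$ is dense. The closure of $\cK_V$ is therefore the self-adjoint operator $G^{-1}$, and $\cK_V^{-1}=G$. Now \eqref{e:HS} follows from \eqref{e:G} and \eqref{e:cov}.
\end{proof}

An essentially self-adjoint operator has only one self-adjoint extension, so $\cK_V^{-1}$ is the operator that appears in \cite{HP}. The versions given there for a support $[a,b]$, and for potentials on the half-line, follow from Theorem~\ref{t:BL} by an affine change of variable.

\section{Final Remarks}\label{s:fin}

Houdr\'e and Popescu expected that $C^3$ regularity of $V$ would suffice for their theorem. In fact, all of Theorem~\ref{t:BL} holds for $V\in C^2$. The two extra derivatives served only to show that $\cK_V(C^2)$ is dense, and this can also be seen as follows.

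The map $g\mapsto\tilde g(\theta)=g(2\cos\theta)\sin\theta$ sends $\psi_n$ to $\sin(n+1)\theta$. It thus identifies the domain of $\cM+I$, normed by $\|(\cM+I)g\|_\alpha$, with the Sobolev space $H_0^1(0,\pi)$. By \eqref{e:RK}, $\cK_Vh=(\cM+I)(uh)$. Every $\eta\in C_c^\infty(0,\pi)$ is of the form $h(2\cos\theta)$ with $h\in C^2$, so it is enough to show that the products $\tilde u\eta$ are dense in $H_0^1$. The function $\tilde u$ is positive on $(0,\pi)$, and it belongs to $H_0^1$ because $u=(\cM+I)^{-1}V''$. Given $F\in C_c^\infty(0,\pi)$, the quotient $F/\tilde u$ is a compactly supported $H^1$ function, hence an $H^1$ limit of functions $\eta_j\in C_c^\infty(0,\pi)$. Multiplication is continuous in $H^1(0,\pi)$, so $\tilde u\eta_j\to F$, which proves the density.

Convexity enters part (2) of Theorem~\ref{t:BL} only through the positivity of $u$. On the other hand, some condition on $V$ just outside the support, such as the one in \eqref{e:hyp}, is needed. Indeed, if $V=0$ on $[-2,2]$ and $V=+\infty$ elsewhere, then $\mu_V=\beta$, and $\cK_V$ annihilates the constants.

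\end{document}
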